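\documentclass[10pt,reqno]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\alt}{Alt}
\DeclareMathOperator{\soc}{Soc}
\DeclareMathOperator{\psl}{PSL}
\DeclareMathOperator{\pgl}{PGL}
\DeclareMathOperator{\sln}{SL}
\DeclareMathOperator{\gl}{GL}
\DeclareMathOperator{\ps}{PSp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\mathieu}[1]{\operatorname{M}_{#1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\FF}{\mathbb{F}}

\begin{document}

\title[Intersection density of primitive groups of degree $pq$]{A short proof of a theorem on the intersection density of primitive groups of degree $pq$}
\author{Claude}
\date{Autonomous unpublished manuscript}


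\begin{abstract}
A subset of a transitive permutation group is intersecting if any two of its elements agree at some point. Razafimahatratra proved that, in a primitive group of degree a product of two distinct odd primes $p$ and $q$, no intersecting set is larger than a point-stabilizer, provided that the socle lies in an explicit list. The list includes every socle with a transitive imprimitive subgroup. We give a short proof that needs no machine computation. A congruence modulo $pq$ replaces the eigenvalue calculations for the alternating groups and $\mathieu{22}$, and elementary counts of $2\times2$ matrices settle the symplectic groups and $\psl(2,13)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G\leq\sym(\Omega)$ be a finite transitive group. We call $\cF\subseteq G$ \emph{intersecting} if $gh^{-1}$ has a fixed point for all $g,h\in\cF$. Following Li, Song and Pantangi \cite{LSP}, the \emph{intersection density} $\rho(G)$ is the largest size of an intersecting set divided by the order $|G|/|\Omega|$ of a point-stabilizer. Stabilizers are intersecting, so $\rho(G)\geq1$. When equality holds, $G$ is said to have the \emph{Erd\H{o}s--Ko--Rado (EKR) property}.

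The symmetric groups have this property by a theorem of Frankl and Deza \cite{FD}. So do all doubly transitive groups \cite{MST} and all transitive groups of prime power degree \cite{HKMM,LSP}. Throughout, $p>q$ are odd primes. Meagher, Razafimahatratra and Spiga \cite{MRS} conjectured that every transitive group of degree $pq$ has the EKR property. Hujdurovi\'c et al.\ \cite{HKKMMO} found imprimitive counterexamples, and confirmed the conjecture for groups with blocks of size $p$.

The socles of the primitive groups of degree $pq$ that are not doubly transitive are known \cite{MS,DKM}. They are listed in Table~\ref{table:socles}, with the line numbers of \cite{R}. Our purpose is to give a simpler proof of the following main theorem of \cite{R}.

\begin{thm}[Razafimahatratra \cite{R}]\label{thm:main}
Let $G$ be primitive of degree $pq$. If $\soc(G)$ appears in one of the lines 1--11, 14, 16, 17 of Table~\ref{table:socles}, then $\rho(G)=1$. In particular, $\rho(G)=1$ whenever $\soc(G)$ has a transitive imprimitive subgroup.
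\end{thm}

We also include the short deduction of its imprimitive companion.

\begin{thm}[Razafimahatratra \cite{R}]\label{thm:imprimitive}
A transitive group of degree $pq$ with at least two non-trivial systems of imprimitivity has intersection density $1$.
\end{thm}

\begin{table}[t]
\small
\begin{tabular}{|c|c|c|c|c|}
\hline
Line & $\soc(G)$ & $(p,q)$ & Action & Section\\
\hline\hline
1 & $\alt(7)$ & $(7,5)$ & triples & \ref{sect:congruence}\\
2 & $\psl(4,2)$ & $(7,5)$ & $2$-spaces & \ref{sect:primitive}\\
3 & $\psl(5,2)$ & $(31,5)$ & $2$-spaces & \ref{sect:primitive}\\
4 & $\psl(2,23)$ & $(23,11)$ & cosets of $\sym(4)$ & \ref{sect:primitive}\\
5 & $\psl(2,11)$ & $(11,5)$ & cosets of $\alt(4)$ & \ref{sect:primitive}\\
6 & $\mathieu{11}$ & $(11,5)$ & & \ref{sect:primitive}\\
7 & $\mathieu{22}$ & $(11,7)$ & & \ref{sect:congruence}\\
8 & $\mathieu{23}$ & $(23,11)$ & & \ref{sect:primitive}\\
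9 & $\alt(p)$ & $(p,(p-1)/2)$ & pairs & \ref{sect:primitive}\\
10 & $\alt(p+1)$ & $(p,(p+1)/2)$ & pairs & \ref{sect:congruence}\\
11 & $\ps(4,k)$, $k$ even & $(k^2+1,k+1)$ & $1$-spaces & \ref{sect:sl}\\
12 & $\mathrm{P}\Omega^\varepsilon(2d,2)$ & $(2^d-\varepsilon,2^{d-1}+\varepsilon)$ & singular $1$-spaces & --\\
13 & $\psl(2,p)$, $p\geq13$ & $(p,(p+1)/2)$ & cosets of $D_{p-1}$ & --\\
14 & $\psl(2,p)$ & $(p,(p-1)/2)$ & cosets of $D_{p+1}$ & \ref{sect:primitive}\\
15 & $\psl(2,q^2)$ & $((q^2+1)/2,q)$ & cosets of $\pgl(2,q)$ & --\\
16 & $\psl(2,p)$ & $(19,3),(29,7),(59,29)$ & cosets of $\alt(5)$ & \ref{sect:primitive}\\
17 & $\psl(2,13)$ & $(13,7)$ & cosets of $\alt(4)$ & \ref{sect:sl}\\
18 & $\psl(2,61)$ & $(61,31)$ & cosets of $\alt(5)$ & --\\
\hline
\end{tabular}
\medskip
\caption{The possible socles. Line 14 includes $p=7$ and $p=11$.}\label{table:socles}
\end{table}

In \cite{R}, many lines are settled by regular subgroups, and we keep that idea. The other lines are treated there by the ratio bound, with one exception. For the small groups, the bound is evaluated by computer, with a linear program for $\mathieu{22}$. For the two infinite families, it requires a list of the characters of $\sym(n)$ of small degree (refining \cite{MR}) and sums over the character table of $\sln(2,k^2)$. The exception is $\psl(2,13)$, for which the ratio bound is reported not to be sharp and a maximum intersecting set is found by computer.

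We replace all of this by two arguments. First, we choose the weights in the ratio bound by the Chinese remainder theorem. The integers that have to be non-negative are then multiples of $pq$, so it suffices to show that they exceed $-pq$, and the crudest estimate does so. This treats lines 1, 2, 7 and 10 together. Second, we view an intersecting set of $2\times2$ matrices as a set of vectors with restricted inner products $\tr(gh^{-1})$. This settles lines 11 and 17 without characters. Traces have been used in related problems, by Hujdurovi\'c, Kov\'acs, Kutnar and Maru\v{s}i\v{c} \cite{HKKM} for $\psl(2,r)$ with stabilizers of order $3$, and by Bamberg and Mattheus \cite{BM} for sharply transitive sets.

Section~\ref{sect:background} contains two standard lemmas, and Section~\ref{sect:imprimitive} proves Theorem~\ref{thm:imprimitive}. Section~\ref{sect:primitive} reduces Theorem~\ref{thm:main} to three propositions, which are proved in Sections~\ref{sect:congruence} and~\ref{sect:sl}. Section~\ref{sect:general}, which is not needed for either theorem, recovers two auxiliary results of \cite{R} in arbitrary degree.

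\section{Background results}\label{sect:background}

A \emph{derangement} is a permutation with no fixed point. Right translates of intersecting sets are intersecting.

\begin{lem}[{\cite[Lemma~6.5]{MRS}}]\label{lem:subgroup}
If $H\leq G$ is transitive and $\rho(H)=1$, then $\rho(G)=1$.
\end{lem}

\begin{proof}
An intersecting set has at most $|H|/|\Omega|$ elements in each right coset of $H$.
\end{proof}

By a \emph{Galois sum} of a finite group we mean the sum of the distinct Galois conjugates of an irreducible complex character. A Galois sum $\psi$ takes integer values, and $\psi(g)$ depends only on the conjugacy class of the subgroup $\langle g\rangle$. The Galois sums of $\sym(n)$ are its irreducible characters. We use the weighted ratio bound of Delsarte and Hoffman (see \cite{GM}) in the following form.

\begin{lem}\label{lem:ratio}
Let $G\trianglelefteq X\leq\sym(\Omega)$ with $G$ transitive. Let $x,y\in G$ be derangements, and let $a,b\geq0$ satisfy $1+a+b=|\Omega|$. If
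\begin{equation}\label{eq:f}
f(\psi):=\psi(1)+a\psi(x)+b\psi(y)
\end{equation}
is non-negative for every Galois sum $\psi$ of $X$, then $\rho(G)=1$.
\end{lem}

\begin{proof}
Define $\mu:X\to\mathbb{R}$ by putting weight $1$ on the identity, spreading weight $a$ evenly over the $X$-conjugates of the generators of $\langle x\rangle$, and spreading weight $b$ likewise for $\langle y\rangle$. Since $\mu$ is a class function, the real symmetric matrix $(\mu(gh^{-1}))_{g,h\in X}$ has eigenvalues $\sum_g\mu(g)\chi(g)/\chi(1)$, where $\chi$ is irreducible \cite{DS}. As $\mu(g)$ depends only on $\langle g\rangle$, Galois conjugate characters give the same eigenvalue. This eigenvalue is therefore $f(\psi)/\psi(1)$, where $\psi$ is their sum.

Hence the matrix is positive semidefinite, and so is its principal submatrix $M$ indexed by $G$. The rows of $M$ sum to $|\Omega|$, because $\mu$ is supported in $G$. If $v$ is the characteristic vector of an intersecting set $\cF$, then $v^TMv=|\cF|$. Taking $u=v-\frac{|\cF|}{|G|}\mathbf{1}$ gives $0\leq u^TMu=|\cF|-|\Omega||\cF|^2/|G|$.
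\end{proof}

\section{Imprimitive cases}\label{sect:imprimitive}

The next result is \cite[Proposition~2.1]{HKKMMO}, and the semiregular element in its proof goes back to Maru\v{s}i\v{c} \cite{Mar}.

\begin{lem}\label{lem:blocks}
If a group $G$ of degree $pq$ has a transitive subgroup $H$ with blocks of size $p$, then $\rho(G)=1$.
\end{lem}

\begin{proof}
A Sylow $p$-subgroup $P$ of $H$ fixes no point, and it stabilizes each block since $q<p$. Its kernels on the $q$ blocks have index $p$, so they do not cover $P$. Thus some $x\in P$ is a $p$-cycle on every block. Choose $t\in H$ inducing a $q$-cycle on the set of blocks. No two of the $pq$ elements $x^it^j$ ($0\leq i<p$, $0\leq j<q$) agree at a point. For an intersecting set $\cF$, the translates $x^it^j\cF$ are therefore disjoint, and $pq|\cF|\leq|G|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:imprimitive}]
By Lucchini's classification \cite{Luc}, such a group has blocks of size $p$, or is $\psl(2,7)$ of degree $21$, or is $\psl(2,11)$ of degree $55$. In the last two cases the subgroup $C_p\rtimes C_q$ is regular, because a point-stabilizer has order $8$ or $12$. The orbits of $C_p$ are blocks for this subgroup. So Lemma~\ref{lem:blocks} applies in all cases.
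\end{proof}

\section{Primitive cases}\label{sect:primitive}

We now prove Theorem~\ref{thm:main}. The socle $S=\soc(G)$ is transitive, so by Lemma~\ref{lem:subgroup} it suffices to show that $\rho(S)=1$. Standard facts on the orders and subgroups of the small simple groups are taken from \cite{Atlas}.

\subsection*{Lines 3--6, 8, 9, 14 and 16}
In each of these lines we find a transitive subgroup with a normal subgroup of order $p$. The orbits of the latter are blocks of size $p$, so Lemma~\ref{lem:blocks} applies.
\begin{itemize}
\item In lines 3--6, 8, 14, and in line 16 with $p\neq19$, the normalizer in $S$ of a subgroup of order $p$ contains $C_p\rtimes C_q$. The point-stabilizers have orders $2^{10}\cdot63$, $24$, $12$, $144$, $40320$, $p+1$ and $60$, respectively. Each is prime to $pq$, so $C_p\rtimes C_q$ is regular.
\item In $\psl(2,19)$, the subgroup $C_{19}\rtimes C_9$ meets $\alt(5)$ in at most $3$ elements, so it is transitive on the $57$ points.
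\item In line 9, the maps $z\mapsto c^2z+d$ of $\FF_p$ ($c\neq0$) form a group of odd order $pq$, which thus lies in $\alt(p)$. An element of odd order that fixes a pair fixes both of its points, so this group is regular on pairs.
\end{itemize}

\subsection*{Lines 1, 2, 7, 10, 11 and 17}
These follow from three propositions.

\begin{prop}\label{prop:congruence}
The groups in lines 1, 7 and 10 have intersection density $1$.
\end{prop}

\begin{prop}\label{prop:sl}
Let $k$ be a power of $2$. The action of $\sln(2,k^2)$ on the $1$-dimensional $\FF_k$-subspaces of $\FF_{k^2}^2$ has intersection density $1$.
\end{prop}

\begin{prop}\label{prop:13}
The action of $\psl(2,13)$ on the cosets of $\alt(4)$ has intersection density $1$.
\end{prop}

Lines 2 and 11 reduce to these by Lemma~\ref{lem:subgroup}. Under $\psl(4,2)\cong\alt(8)$, the $2$-spaces correspond to the partitions of eight points into two $4$-sets, and $\alt(7)$ acts on these partitions as it does on triples. So line 2 follows from line 1. Next, $\sln(2,k^2)$ preserves the symplectic form $\operatorname{Tr}_{\FF_{k^2}/\FF_k}\det(u,v)$ on $\FF_{k^2}^2\cong\FF_k^4$. It is perfect and transitive on non-zero vectors, so it is a transitive subgroup of the socle in line 11. (For $k=2$, that socle is the derived group of $\ps(4,2)$.)

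This proves the first assertion of Theorem~\ref{thm:main}. The second follows from the first exactly as in \cite{R}. A doubly transitive group has intersection density $1$ by \cite{MST}. Otherwise $S$ is in Table~\ref{table:socles}. The groups in lines 12, 13, 15 and 18 have no transitive imprimitive subgroup (see \cite{MS} and \cite[Table~3]{DKM}), apart from $\psl(2,9)\cong\alt(6)$, which also occurs in line 10. \qed

\section{A congruence for the eigenvalues}\label{sect:congruence}

By the Chinese remainder theorem, there are unique non-negative integers $a,b$ with
\begin{equation}\label{eq:weights}
a+b=pq-1,\qquad q\mid a,\qquad p\mid b.
\end{equation}
Note that $a\equiv-1\pmod p$ and $b\equiv-1\pmod q$. From now on in this section, $f$ is defined by \eqref{eq:f} with these weights.

\begin{lem}\label{lem:congruence}
Let $G\trianglelefteq X\leq\sym(\Omega)$ with $G$ transitive of degree $pq$, and let $x,y\in G$ be derangements of orders $p$ and $q$. If $f(\psi)>-pq$ for every Galois sum $\psi$ of $X$, then $\rho(G)=1$. This condition holds whenever $\psi(x)\geq-1$ and $\psi(y)\geq-1$.
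\end{lem}

\begin{proof}
The sum of $\psi$ over $\langle x\rangle$ is $\psi(1)+(p-1)\psi(x)$, and it is a multiple of $p$. Hence
\[
f(\psi)\equiv\psi(1)-\psi(x)\equiv0\pmod p,
\]
and in the same way $q\mid f(\psi)$. So $f(\psi)>-pq$ forces $f(\psi)\geq0$, and Lemma~\ref{lem:ratio} applies. If $\psi(x),\psi(y)\geq-1$, then $f(\psi)>-a-b>-pq$.
\end{proof}

We need three textbook facts about $\sym(n)$; see \cite[Chapter~2]{JK}. The Murnaghan--Nakayama rule says that if $g$ has an $m$-cycle, and $g'$ is $g$ with this cycle deleted, then $\chi^\lambda(g)=\sum_\zeta\pm\chi^{\lambda\setminus\zeta}(g')$, where $\zeta$ runs over the rim hooks of $\lambda$ of length $m$. There are at most $n/m$ such rim hooks. Finally, for $n\geq5$, every non-linear irreducible character has degree at least $n-1$.

\begin{proof}[Proof of Proposition~\ref{prop:congruence}]
We apply Lemma~\ref{lem:congruence} three times.

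\emph{Line 1.} Take $X=\sym(7)$, a $7$-cycle $x$ and a $5$-cycle $y$. Neither fixes a triple. For each of them the Murnaghan--Nakayama rule has at most one term, and that term is $\pm1$. So $\psi(x),\psi(y)\geq-1$.

\emph{Line 7.} Take $X=\mathieu{22}$, and $x,y$ of orders $11,7$. They are derangements, since a point-stabilizer has order $5760$. The Galois sums are as follows \cite{Atlas}, and no entry is below $-1$.
\[
\begin{array}{c|rrrrrrrrrr}
\psi(1)&1&21&45+45&55&99&154&210&231&280+280&385\\ \hline
\psi(x)&1&-1&2&0&0&0&1&0&-1&0\\
\psi(y)&1&0&-1&-1&1&0&0&0&0&0
\end{array}
\]

\emph{Line 10.} Here $p+1=2q$, so $b=p$. Take $X=\sym(p+1)$, a $p$-cycle $x$, and a product $y$ of two disjoint $q$-cycles. Both are even and fix no pair. The Murnaghan--Nakayama rule gives $|\psi(x)|\leq1$ and $|\psi(y)|\leq2$. If $\psi$ is linear, then $f(\psi)=pq$. Otherwise $\psi(1)\geq p=b$, and $f(\psi)\geq b-a-2b=1-pq$.
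\end{proof}

\section{Groups of $2\times2$ matrices}\label{sect:sl}

On the $2\times2$ matrices over a field $K$, consider the non-degenerate symmetric bilinear form
\[
\langle u,v\rangle=\det(u+v)-\det u-\det v=u_{11}v_{22}+u_{22}v_{11}-u_{12}v_{21}-u_{21}v_{12}.
\]
For $h\in\sln(2,K)$ we have $\langle u,h\rangle=\tr(uh^{-1})$. In particular, $\langle u,I\rangle=\tr u$.

\subsection{Proof of Proposition~\ref{prop:sl}}\label{sect:even}
Put $K=\FF_{k^2}$ and $L=\FF_k$. A point-stabilizer has order $k^2(k-1)$, and a matrix has a fixed point exactly when it has an eigenvalue $\lambda\in L^*$. Its trace is then $\lambda+\lambda^{-1}\in L$.

Let $\cF$ be intersecting with $I\in\cF$, let $W$ be its $L$-span, and let $W_0=\{w\in W:\tr w=0\}$. Since $\langle g,h\rangle\in L$ and $\det g=1$ for $g,h\in\cF$, both the form and the determinant take values in $L$ on $W$. Choose an $L$-linear map $\theta:K\to L$ with kernel $L$. Then $\theta(\langle u,v\rangle)$ is a non-degenerate $L$-bilinear form on a space of dimension $8$. Hence
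\begin{equation}\label{eq:dim}
\text{every $L$-subspace on which $\langle\cdot,\cdot\rangle$ takes values in $L$ has dimension at most $4$.}
\end{equation}

Now we use that $k$ is even. As $\tr I=0$, statement \eqref{eq:dim} applies to $W_0+KI$. Moreover $W_0\cap KI=LI$, since $c^2\in L$ implies $c\in L$. Thus $\dim_LW_0\leq3$, and the elements of $W$ of any given trace $t$ form at most $k^2$ cosets $w+LI$. Since
\[
\det(w+cI)=\det w+tc+c^2,
\]
such a coset contains at most two matrices of determinant $1$, and at most one if $t=0$. The traces $\lambda+\lambda^{-1}$ are $0$ and $(k-2)/2$ non-zero values. Therefore
\[
|\cF|\leq k^2+\tfrac{k-2}{2}\cdot2k^2=k^2(k-1).\tag*{\qed}
\]

\subsection{Proof of Proposition~\ref{prop:13}}
Lift an intersecting set to $\cF\subseteq\sln(2,13)$, choosing one sign for each element. The non-identity elements of $\alt(4)$ have order $2$ or $3$, so
\begin{equation}\label{eq:angles}
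\langle g,h\rangle\in\{0,1,-1\}\quad\text{for all distinct }g,h\in\cF.
\end{equation}
We show that \eqref{eq:angles} implies $|\cF|\leq12$. Matrix entries and values of the form lie in $\FF_{13}$.

If all the values in \eqref{eq:angles} are $0$, then $\cF$ is linearly independent and $|\cF|\leq4$. Otherwise, after a translation, a sign change and a conjugation in $\gl(2,13)$, we may assume that $\cF$ contains $I$ and $d=\operatorname{diag}(3,9)$. For any other $g=\left[\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right]\in\cF$, put
\[
u=\langle g,I\rangle=\alpha+\delta,\qquad v=\langle g,d\rangle=9\alpha+3\delta.
\]
The pair $(u,v)$ determines the diagonal of $g$, and $u^2+uv+v^2=3\alpha\delta$. Changing signs if necessary, we split $\cF\setminus\{I,d\}$ into five classes, each with constant diagonal:
\[
\begin{array}{c|c|c|c}
\text{class}&Z&C_1,\ C_2,\ C_3&D\\ \hline
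(u,v)&(0,0)&(1,0),\ (0,1),\ (1,-1)&(1,1)\\
\alpha\delta&0&9&1\\
\beta\gamma&-1&-5&0
\end{array}
\]
Below, primes mark the entries of a second matrix $g'$.

\smallskip
\emph{(a) We have $|C_i|\leq3$, and if $|C_i|=3$, then the lower left entries in $C_i$ have the form $\gamma,3\gamma,9\gamma$.}
For distinct $g,g'\in C_i$ and $r=\gamma/\gamma'$, we have $\langle g,g'\rangle=5(1+r+r^{-1})$. For $r=2^{\pm j}$ with $j=0,1,2,3$, this equals $2,-2,-3,5$, which \eqref{eq:angles} forbids. So the logarithms of the lower left entries to the primitive root $2$ are at cyclic distance at least $4$ from each other in $\mathbb{Z}_{12}$. As $2^4=3$, the claim follows.

\smallskip
\emph{(b) We have $|D|\leq2$, and if $|D|=2$, then $|C_i|\leq2$ for all $i$.}
The matrices in $D$ are triangular. Two upper triangular ones, or two lower triangular ones, would have $\langle g,g'\rangle=2$. So $|D|\leq2$, and in case of equality some $g\in D$ has $\beta\neq0=\gamma$. For $g'\in C_i$ we then have $\langle g,g'\rangle=c-\beta\gamma'$, with $c$ independent of $g'$. If $|C_i|=3$, these three values are distinct by (a), so they are $0,1,-1$. Their sum is $3c$, because $1+3+9=0$. Thus $c=0$, and then none of them is $0$, a contradiction.

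\smallskip
\emph{(c) We have $|Z|\leq6$, and if $Z$ is non-empty, then every $C_i$ is empty.}
Up to sign, $\sln(2,13)$ has six matrices with zero diagonal. If $g\in Z$ and $g'\in C_i$, then
\[
(\beta\gamma'-\gamma\beta')^2=\langle g,g'\rangle^2-4\beta\gamma\beta'\gamma'=\langle g,g'\rangle^2-20\in\{6,7\}.
\]
But $6$ and $7$ are not squares modulo $13$.

\smallskip
If $Z$ is non-empty, then $|\cF|\leq2+6+2$. If $Z$ is empty, then $|\cF|\leq2+6+2$ when $|D|=2$, and $|\cF|\leq2+9+1$ otherwise. So $|\cF|\leq12$. \qed

\medskip
The proof of Theorem~\ref{thm:main} is now complete.

\section{The two families in arbitrary degree}\label{sect:general}

In \cite{R}, lines 9--11 are deduced from two statements whose degree need not be $pq$. We did not use them, but both follow quickly from the above.

\begin{thm}[{\cite{R}}]
For every prime power $k$, the action of $\psl(2,k^2)$ on the $1$-spaces of $\FF_k^4$ has intersection density $1$.
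\end{thm}

\begin{proof}
By Proposition~\ref{prop:sl} we may take $k$ odd. We pass to $\sln(2,k^2)$ and keep the notation of Section~\ref{sect:even}. By \eqref{eq:dim}, $W=LI\oplus W_0$ with $\dim_LW_0\leq3$. Each non-scalar element of $\cF$ lies in an algebra $LI+Lw$, where $Lw$ is one of the at most $k^2+k+1$ points of the projective space of $W_0$. As that element has an eigenvalue in $L$, the algebra is isomorphic to $L\times L$ if $\det w\neq0$. It then has $k-3$ non-scalar elements of determinant $1$. If $\det w=0$, it has $2(k-1)$ of them.

At most $k+1$ points satisfy $\det w=0$. Otherwise this quadric would contain two distinct lines, meeting in a point $Lw$. But the matrices of trace and determinant $0$ that are orthogonal to $w$ form the single line $Kw$, as one sees by conjugating $w$ to $\left[\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right]$. Hence $|\cF|\leq2+2(k-1)(k+1)+(k-3)k^2=k^2(k-1)$.
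\end{proof}

\begin{thm}[{\cite{R}}]
For $n\geq16$, the action of $\alt(n)$ on pairs has intersection density $1$.
\end{thm}

\begin{proof}
This is the argument of \cite{R}, restated through Lemma~\ref{lem:ratio} with $X=\sym(n)$, $a=n-1$ and $b=n(n-3)/2$. Let $x,y$ have cycle types $[n]$, $[n-4,3,1]$ if $n$ is odd, and $[n-3,3]$, $[n-1,1]$ if $n$ is even. For the partitions $[n]$, $[n-1,1]$, $[n-2,2]$, $[n-2,1^2]$ and their conjugates, the triple $(\psi(1),\psi(x),\psi(y))$ is $(1,1,1)$, $(a,-1,0)$, $(b,0,-1)$, $(b+1,1,0)$, respectively. So $f(\psi)\geq0$ for these. Every other irreducible character has degree at least $n(n-1)(n-5)/6>a+b$ by Rasala's theorem \cite{Ras}, and satisfies $|\psi(x)|,|\psi(y)|\leq1$ by the Murnaghan--Nakayama rule.
\end{proof}

\section{Future work}

The groups in lines 12, 13, 15 and 18 are conjectured in \cite{R} to have the EKR property, and we do not settle that conjecture. It would be interesting to know whether Lemma~\ref{lem:congruence} applies to the orthogonal groups in line 12. One may also ask whether the form of Section~\ref{sect:sl} can handle the other three lines, all of which concern groups $\psl(2,r)$.

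\end{document}
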